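\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathscr{I}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Bruhat decomposition over a local ring]{The Bruhat decomposition of $\mathrm{GL}(n)$ over a local ring is not determined by the residue field}
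\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd prime $p$ and all sufficiently large $n$, the Iwahori subgroup of $\GL(n,\Z/p^{3}\Z)$ contains strictly fewer double cosets of the upper triangular subgroup than does that of $\GL(n,\mathbb{F}_{p}[t]/t^{3})$. Hence the relative positions of two flags over a local ring admit no classification, compatible with reduction to the residue field, in terms of the residue field and the length alone. We also show that the unitriangular groups over $\Z/p^{2}\Z$ and $\mathbb{F}_{p}[t]/t^{2}$ have different class numbers for large $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relative position of two flags over a local ring, and the extent to which it is governed by the residue field. Let $F$ be a non-archimedean local field with ring of integers $\R$, maximal ideal $\P$ and residue field of order $q$ and characteristic $p$. Let $K=\GL(n,\R)$, let $B$ be its upper triangular subgroup and let $K_{k}$ be the principal congruence subgroup of level $k$. The double cosets of $BK_{k}$ in $K$ classify pairs of full flags over $\R/\P^{k}$. They also index a basis of the Hecke algebra which controls the restriction to $K$ of an unramified principal series representation up to level $k$. For $k=1$ they are given by the Bruhat decomposition. For $k>1$ they were studied by Onn, Prasad and Vaserstein \cite{opv}, who parametrised them when $n=3$. Campbell and Nevins \cite{cn} treated the double cosets of a larger family of subgroups of $\GL(3,\R)$ and used them to decompose the principal series, and the irreducible constituents were then found by Onn and Singla \cite{os}.

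In all of this work the resulting numbers involve $\R$ only through $q$. Berman, Derakhshan, Onn and Paajanen \cite{bdop} proved that, for fixed $n$, the number of double cosets depends only on $q$ and $k$ once $p$ is sufficiently large. They also drew attention to the fact that in the known examples one formula serves for all primes and all rings. As far as we know, it has remained open whether the double cosets for general $n$ have a description with this uniformity.

We show that they do not. Reduction modulo $\P$ sorts the double cosets into $n!$ cells, and the cell of the identity permutation consists of those which lie in the Iwahori subgroup $J=BK_{1}$. For every odd $p$ and all large $n$, we find that $J$ contains strictly fewer double cosets of $BK_{3}$ when $F=\Q_{p}$ than when $F=\mathbb{F}_{p}((t))$ or $\Q_{p}(\sqrt{p})$ (Theorem~\ref{thm:main}). The same holds over every finite residue field of characteristic $p$, and level three is the first at which this cell depends on the ring. It follows that the Hecke algebras of $K$ at level three, with their double coset bases, are not isomorphic. Our method does not decide whether the difference survives when the sizes of all $n!$ cells are added together.

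As in \cite{cn}, we consider the permutation representations on a poset of subgroups containing $B$, form alternating sums $V_{\cc}$ of them, and compute the intertwining numbers of these by counting double cosets. For large $n$ we cannot list representatives. Instead we show that each intertwining number counts commuting pairs of triangular matrices over $\R/\P^{2}$. This count can only drop on passing to an unramified extension of $\Q_{p}$, and it does so exactly when some commuting pair over the residue field fails to lift. Most of the work lies in producing such a pair. We encode in a commuting pair any configuration of subspaces which can be drawn in the plane with only nested subspaces meeting. A closed curve winding among four segments then gives a planar configuration which does not lift. In the final section we apply the same pair to the class numbers of the unitriangular and Borel subgroups.

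Several ingredients of this construction have precedents. Incidence configurations are a familiar source of non-liftable objects \cite{vak}, and they have been encoded in multigraded modules by Payne \cite{pay} and Schmiermann \cite{sch}. Gradings are used to control deformations in \cite{jel}. The cross ratio of four subspaces is classical \cite{gp}, as is the failure of some unipotent matrices to lift with the same order. The additional difficulty here is that two matrices and a flag supply only three gradings, which is why our configuration has to be planar.

\section{Principal series representations}

Let $F$, $\R$ and $\P=\pi\R$ be as above. We write $\f$ for the residue field and assume throughout that its characteristic $p$ is odd. Put $\R_{k}=\R/\P^{k}$, and let a bar denote reduction modulo $\P$.

There are two possibilities for $\R_{2}$. If $p\in\P^{2}$, that is, if $F$ is a ramified extension of $\Q_{p}$ or has characteristic $p$, then $\R_{2}\simeq\f[t]/t^{2}$. Otherwise $F$ is an unramified extension of $\Q_{p}$, and $\R_{2}$ is the ring $W$ of Witt vectors of length two over $\f$. We will use that $W$ is local with maximal ideal $pW\neq 0$ and that $p^{2}=0$ in $W$.

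For a commutative ring $A$ we let $\bb(A)$, $\nn(A)$ and $\nn^{-}(A)$ denote the upper triangular, strictly upper triangular and strictly lower triangular matrices in $M_{n}(A)$. We put $\mathbb{B}(A)=\bb(A)^{\times}$ and $\mathbb{U}(A)=1+\nn(A)$, and write $[x,y]=xy-yx$. Thus $B=\mathbb{B}(\R)$, $K_{k}=1+\pi^{k}M_{n}(\R)$ and $J=BK_{1}$.

Let $V$ be an unramified principal series representation of $\GL(n,F)$. By the Iwasawa decomposition its restriction to $K$ is $\Ind_{B}^{K}1$. The functions supported on $J$ form a $J$-subrepresentation $\Ind_{B}^{J}1$, and the $K_{3}$-fixed vectors in this subrepresentation form
\begin{equation*}
U=\Ind_{BK_{3}}^{J}1.
\end{equation*}
We write $\I(X,Y)$ for the dimension of the space of $J$-homomorphisms between two representations $X$ and $Y$. For any open subgroup $C$ of $J$ containing $BK_{3}$, Mackey's formula gives
\begin{equation}\label{eq:mackey}
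\I(U,\Ind_{C}^{J}1)=|B\backslash J/C|.
\end{equation}
In particular, $|B\backslash J/BK_{3}|$ is the sum of the squares of the multiplicities of the irreducible constituents of $U$. It is also the number of relative positions of two flags over $\R_{3}$ which agree modulo $\P$.

\section{A decomposition}\label{sec:dec}

Let $\Phi=\{(i,j):1\leq i<j\leq n\}$. A subset $\cc\subseteq\Phi$ is an \emph{ideal} if $(i,j)\in\cc$ implies $(i',j')\in\cc$ whenever $1\leq i'\leq i$ and $j\leq j'\leq n$. The matrices in $\nn(\f)$ supported on an ideal $\cc$ form a two-sided ideal $\nn_{\cc}$ of $\bb(\f)$. Its annihilator under the trace form,
\begin{equation*}
\nn_{\cc}^{\perp}=\{z\in M_{n}(\f): z_{ji}=0\text{ for all }(i,j)\in\cc\},
\end{equation*}
is therefore a $\bb(\f)$-bimodule containing $\bb(\f)$. Define
\begin{equation*}
N_{\cc}=\{1+\pi^{2}z: z\in M_{n}(\R),\ \bar z\in\nn_{\cc}^{\perp}\}.
\end{equation*}
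Conjugation by $J$ acts on $K_{2}/K_{3}\simeq M_{n}(\f)$ through $\mathbb{B}(\f)$, so $N_{\cc}$ is normal in $J$. Hence $C_{\cc}=BN_{\cc}$ is a group. It consists of those $g\in K$ such that $g_{ji}\in\P^{2}$ for all $(i,j)\in\Phi$ and $g_{ji}\in\P^{3}$ for all $(i,j)\in\cc$. The extreme cases are $C_{\emptyset}=BK_{2}$ and $C_{\Phi}=BK_{3}$.

Following \cite{cn}, we set
\begin{equation*}
U_{\cc}=\Ind_{C_{\cc}}^{J}1\subseteq U\qquad\text{and}\qquad V_{\cc}=U_{\cc}\Big/\sum_{\dd\subsetneq\cc}U_{\dd},
\end{equation*}
where $\dd$ runs over ideals. Let $S_{\cc}$ be the set of elements of $\cc$ whose removal leaves an ideal. Then $\cc\setminus T$ is an ideal for every $T\subseteq S_{\cc}$. For $\xi\in\nn(\f)$ let $\langle\xi\rangle$ be the smallest ideal containing the support of $\xi$. A matrix $\xi\in\nn_{\cc}$ has $\langle\xi\rangle=\cc$ precisely when all its entries in the positions of $S_{\cc}$ are non-zero.

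\begin{proposition}\label{prop:dec}
We have $U\simeq\bigoplus_{\cc}V_{\cc}$, and $\I(V_{\cc},V_{\dd})=0$ for $\cc\neq\dd$. In the Grothendieck group of $J$,
\begin{equation*}
[V_{\cc}]=\sum_{T\subseteq S_{\cc}}(-1)^{|T|}[U_{\cc\setminus T}].
\end{equation*}
\end{proposition}
\begin{proof}
Fix a non-trivial additive character $\psi$ of $\f$. The characters of $K_{2}/K_{3}$ are the maps $1+\pi^{2}z\mapsto\psi(\tr(\xi\bar z))$ with $\xi\in M_{n}(\f)$. Let $U[\xi]$ be the corresponding eigenspace in $U$. Since $N_{\cc}$ is normal in $J$, the subspace $U_{\cc}$ consists of the $N_{\cc}$-fixed vectors in $U$, and so
\begin{equation*}
U_{\cc}=\bigoplus_{\xi\in\nn_{\cc}}U[\xi].
\end{equation*}
Each $\nn_{\dd}$ is stable under conjugation by $\mathbb{B}(\f)$, so the same is true of the set of $\xi$ with $\langle\xi\rangle=\cc$. Therefore $V_{\cc}$ is isomorphic to the subrepresentation $\bigoplus_{\langle\xi\rangle=\cc}U[\xi]$. This gives the decomposition of $U$, and shows that different components have no character of $K_{2}$ in common. Finally, $U_{\cc\setminus T}$ is the sum of the $V_{\dd}$ with $\dd\subseteq\cc\setminus T$. Such a $V_{\dd}$ occurs in the alternating sum with coefficient $\sum_{T\subseteq S_{\cc}\setminus\dd}(-1)^{|T|}$, which is $1$ if $\dd=\cc$ and $0$ otherwise.
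\end{proof}

Combining this with (\ref{eq:mackey}) expresses the intertwining numbers in terms of double cosets.

\begin{corollary}\label{cor:alt}
For every ideal $\cc$,
\begin{equation*}
\I(V_{\cc},V_{\cc})=\sum_{T\subseteq S_{\cc}}(-1)^{|T|}\,|B\backslash J/C_{\cc\setminus T}|.
\end{equation*}
Moreover, $|B\backslash J/BK_{3}|=\sum_{\cc}\I(V_{\cc},V_{\cc})$ and $|B\backslash J/BK_{2}|=\I(V_{\emptyset},V_{\emptyset})$.
\end{corollary}

\section{Double cosets in the Iwahori subgroup}

The action of $B$ on $J/C_{\cc}$ is not linear in the natural coordinates. We show that it nevertheless has the same number of orbits as its linear part. This is where we need $p$ to be odd.

\begin{lemma}\label{lem:linear}
Let $\hh=\bb(\R_{2})+\pi\nn_{\cc}^{\perp}\subseteq M_{n}(\R_{2})$. Then $|B\backslash J/C_{\cc}|$ is the number of orbits of $\mathbb{B}(\R_{2})$ acting by conjugation on $M_{n}(\R_{2})/\hh$.
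\end{lemma}
\begin{proof}
By the Iwahori factorisation, every coset in $J/C_{\cc}$ has a representative $1+\pi X$ with $X\in\nn^{-}(\R)$. From
\begin{equation*}
(1+\pi X)^{-1}(1+\pi X')=1+\pi(1+\pi X)^{-1}(X'-X)
\end{equation*}
we see that $X$ and $X'$ give the same coset if and only if the image of $X'-X$ in $M_{n}(\R_{2})$ lies in $\hh$. Thus both $J/C_{\cc}$ and $M_{n}(\R_{2})/\hh$ are parametrised by $\nn^{-}(\R_{2})/(\nn^{-}(\R_{2})\cap\hh)$.

For $b\in B$ we have
\begin{equation*}
(1+\pi X)^{-1}b(1+\pi X)\equiv b+\pi[b,X]-\pi^{2}X[b,X]\pmod{\P^{3}}.
\end{equation*}
Hence $b$ fixes the coset of $1+\pi X$ exactly when, in $M_{n}(\R_{2})$,
\begin{equation}\label{eq:nonlinear}
[b,X]-\pi X[b,X]\in\hh.
\end{equation}
This condition involves only the image of $b$ in $\mathbb{B}(\R_{2})$. On the other hand, $\hh$ is a $\bb(\R_{2})$-bimodule, so $b$ fixes $X+\hh$ under conjugation exactly when
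\begin{equation}\label{eq:linear}
[b,X]\in\hh.
\end{equation}
By Burnside's lemma, it is enough to show that (\ref{eq:nonlinear}) and (\ref{eq:linear}) have equally many solutions $(b,X)\in\mathbb{B}(\R_{2})\times\nn^{-}(\R_{2})$.

All solutions of either condition lie in the set $\Omega$ of pairs for which $u=[b,X]$ is upper triangular modulo $\P$. For $(b,X)\in\Omega$ put
\begin{equation*}
b'=b+\tfrac{1}{2}\pi u\in\mathbb{B}(\R_{2}),\qquad X'=X-\tfrac{1}{2}\pi X^{2}\in\nn^{-}(\R_{2}).
\end{equation*}
The map $(b,X)\mapsto(b',X')$ preserves each fibre of reduction modulo $\P$ and acts on it by a translation, so it is a permutation of $\Omega$. Since $[b,X^{2}]=uX+Xu$ and $\pi^{2}=0$,
\begin{equation*}
[b',X']=u+\tfrac{1}{2}\pi(uX-Xu)-\tfrac{1}{2}\pi(uX+Xu)=u-\pi Xu.
\end{equation*}
Therefore $(b,X)$ satisfies (\ref{eq:nonlinear}) if and only if $(b',X')$ satisfies (\ref{eq:linear}).
\end{proof}

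\begin{theorem}\label{thm:orbits}
For every ideal $\cc$, the intertwining number $\I(V_{\cc},V_{\cc})$ is the number of orbits of $\mathbb{B}(\R_{2})$ acting by conjugation on $\{\xi\in\nn(\R_{2}):\langle\bar\xi\rangle=\cc\}$.
\end{theorem}
\begin{proof}
Compose the trace form on $M_{n}(\R_{2})$ with an additive character of $\R_{2}$ which is non-trivial on $\pi\R_{2}$. This is a perfect pairing, invariant under conjugation, and it identifies the Pontryagin dual of $M_{n}(\R_{2})/\hh$ with $\{\xi\in\nn(\R_{2}):\bar\xi\in\nn_{\cc}\}$. An automorphism of a finite abelian group has as many fixed points as its dual does. So, by Lemma~\ref{lem:linear} and Burnside's lemma, $|B\backslash J/C_{\cc}|$ is the number of orbits of $\mathbb{B}(\R_{2})$ on this set. The alternating sum in Corollary~\ref{cor:alt} retains exactly the orbits with $\langle\bar\xi\rangle=\cc$.
\end{proof}

\begin{remark}
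Summing over $\cc$ shows that $|B\backslash J/BK_{3}|$ is the number of orbits of $\mathbb{B}(\R_{2})$ on $\nn(\R_{2})$. For $n=3$ there are $q+12$ such orbits, which agrees with the list of double coset representatives in \cite{cn}.
\end{remark}

\section{Commuting pairs}

By Burnside's lemma, the orbits in Theorem~\ref{thm:orbits} are counted by commuting pairs of matrices over $\R_{2}$. We now sort these pairs according to their reductions.

Let each of $\mathfrak{x}$ and $\mathfrak{y}$ be either $\bb$ or $\nn$. For a commuting pair $(x,y)\in\mathfrak{x}(\f)\times\mathfrak{y}(\f)$ let $\kappa(x,y)\geq 1$ be the order of the kernel of the linear map
\begin{equation*}
\mathfrak{x}(\f)\times\mathfrak{y}(\f)\longrightarrow M_{n}(\f),\qquad (x',y')\longmapsto[x',y]+[x,y'].
\end{equation*}
We call $(x,y)$ \emph{obstructed} if it is not the reduction of a commuting pair in $\mathfrak{x}(W)\times\mathfrak{y}(W)$. The choice of $\mathfrak{x}$ and $\mathfrak{y}$ will be clear from the context.

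\begin{lemma}\label{lem:lifts}
The number of commuting pairs in $\mathfrak{x}(\R_{2})\times\mathfrak{y}(\R_{2})$ which reduce to $(x,y)$ is $0$ if $p\notin\P^{2}$ and $(x,y)$ is obstructed, and is $\kappa(x,y)$ otherwise.
\end{lemma}
\begin{proof}
Suppose that one commuting lift $(\tilde x,\tilde y)$ exists. All lifts have the form $(\tilde x+\pi x',\tilde y+\pi y')$ with $(x',y')\in\mathfrak{x}(\f)\times\mathfrak{y}(\f)$, and the commutator of such a pair is $\pi([x',y]+[x,y'])$. So there are $\kappa(x,y)$ commuting lifts. If $p\in\P^{2}$ then $\R_{2}\to\f$ has a section which is a ring homomorphism, so a commuting lift always exists. If $p\notin\P^{2}$ then $\R_{2}\simeq W$.
\end{proof}

Take $\mathfrak{x}=\bb$ and $\mathfrak{y}=\nn$. Invertibility is detected modulo $\P$, and $\mathbb{B}(\R_{2})$ has order $(q-1)^{n}q^{n^{2}}$. Theorem~\ref{thm:orbits} therefore takes the following form.

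\begin{proposition}\label{prop:formula}
For every ideal $\cc$,
\begin{equation*}
\I(V_{\cc},V_{\cc})=\frac{1}{(q-1)^{n}q^{n^{2}}}\sum_{(b,\xi)}\kappa(b,\xi).
\end{equation*}
If $p\in\P^{2}$, the sum is over all commuting pairs $(b,\xi)\in\mathbb{B}(\f)\times\nn(\f)$ with $\langle\xi\rangle=\cc$. If $p\notin\P^{2}$, it is over those of them which are not obstructed.
\end{proposition}

All the terms are positive, so a single obstructed pair is enough to separate the two cases. The next result shows that such a pair can exist only when $n$ is large relative to $p$.

\begin{proposition}\label{prop:largep}
For fixed $n$, obstructed pairs exist for only finitely many primes $p$.
\end{proposition}
\begin{proof}
The commuting pairs in $\mathfrak{x}\times\mathfrak{y}$ form a scheme $Y$ of finite type over $\Z$. Its generic fibre is, as a set, a finite union of smooth locally closed subvarieties. Hence, for some integer $d\geq 1$, the scheme $Y\times\operatorname{Spec}\Z[1/d]$ is covered by finitely many locally closed subschemes which are smooth over $\Z[1/d]$. If $p\nmid d$ then any $\f$-point of $Y$ lies on one of these subschemes, and it lifts to $W$ by smoothness.
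\end{proof}

\section{Configurations in the plane}

Let $E$ be a vector space of finite dimension $m$ over $\f$, and let $\widetilde E$ be a free $W$-module with $\widetilde E/p\widetilde E=E$. A \emph{lift} of a subspace $S\subseteq E$ is a direct summand $\widetilde S$ of $\widetilde E$ whose image in $E$ is $S$. It is free of rank $\dim S$. If one lift of $S$ is contained in another then, by Nakayama's lemma, the two are equal.

\begin{definition}\label{def:planar}
A \emph{planar configuration} in $E$ is a finite family of pairs $(S_{i},\Gamma_{i})$, where $S_{i}$ is a subspace of $E$ and $\Gamma_{i}$ is a non-empty compact connected subset of $\mathbb{R}^{2}$, such that
\begin{equation}\label{eq:incidence}
S_{i}\subseteq S_{j}\quad\text{whenever}\quad\Gamma_{i}\cap\Gamma_{j}\neq\emptyset\ \text{ and }\ \dim S_{i}\leq\dim S_{j}.
\end{equation}
The configuration \emph{lifts} if there are a module $\widetilde E$ as above and lifts $\widetilde S_{i}$ of the $S_{i}$ which satisfy all the inclusions listed in (\ref{eq:incidence}).
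\end{definition}

\begin{proposition}\label{prop:encode}
Given a planar configuration, there are an integer $n$, depending only on $m$ and the sets $\Gamma_{i}$, and commuting matrices $\eta,\xi\in\nn(\f)$ of size $n$ with the following property. If $(\eta,\xi)$ is the reduction of a commuting pair in $\bb(W)\times\bb(W)$, then the configuration lifts.
\end{proposition}
\begin{proof}
Write $d_{i}=\dim S_{i}$. Let $e_{1},e_{2}$ be the standard basis of $\Z^{2}$. For $x\in\Z^{2}$ put $|x|=x_{1}+x_{2}$, and order $\Z^{2}$ componentwise.

We first replace the $\Gamma_{i}$ by sets of lattice points. After a dilation, we may assume that any two of the $\Gamma_{i}$ which are disjoint lie at distance greater than $2m+5$. Let $D_{i}$ be the set of $x\in\Z^{2}$ for which the square $x+[0,1]^{2}$ meets $\Gamma_{i}$. If $\Gamma_{i}$ meets $\Gamma_{j}$ then $D_{i}$ meets $D_{j}$. If not, the $\ell^{1}$-distance between $D_{i}$ and $D_{j}$ exceeds $2m+1$.

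Each $D_{i}$ is connected by steps $\pm e_{1},\pm e_{2}$. Indeed, if it is split into two non-empty parts then, as $\Gamma_{i}$ is connected, some point of $\Gamma_{i}$ lies in a square from each part. The squares containing that point all belong to $D_{i}$ and are connected by such steps, so some step joins the two parts. After a translation, all the $D_{i}$ lie in $Q=\{0,\dots,L\}^{2}$ for some $L$.

Next we define a filtration of $E$ at each point of $Q$. Put $h_{i}(x)=2d_{i}-|x|$. For $x\in Q$ and $h\in\Z$, let $E(x,h)$ be the sum of those $S_{j}$ for which there is an $x'\in D_{j}$ with $x'\leq x$ and $h_{j}(x')\leq h$. These subspaces increase with both $x$ and $h$. We claim that
\begin{equation}\label{eq:recover}
E(x,h_{i}(x))=E(x,h_{i}(x)+1)=S_{i}\qquad\text{for all }x\in D_{i}.
\end{equation}
Both spaces contain $S_{i}$. Suppose that $S_{j}$ contributes to the larger one by way of $x'\in D_{j}$. Then
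\begin{equation*}
2d_{j}+(|x|-|x'|)\leq 2d_{i}+1,
\end{equation*}
where $|x|-|x'|$ is the $\ell^{1}$-distance from $x'$ to $x$. So $d_{j}\leq d_{i}$, and this distance is at most $2m+1$. Hence $\Gamma_{j}$ meets $\Gamma_{i}$, and $S_{j}\subseteq S_{i}$ by (\ref{eq:incidence}). This proves (\ref{eq:recover}).

We can now construct the matrices. Let $M=\bigoplus_{x\in Q}E_{x}$, where each $E_{x}$ is a copy of $E$, and let $n=\dim M=m(L+1)^{2}$. Let $\eta$ map $E_{x}$ to $E_{x+e_{1}}$ and let $\xi$ map $E_{x}$ to $E_{x+e_{2}}$, by the identity if the new index lies in $Q$ and by zero otherwise. Then $\eta$ and $\xi$ commute.

Choose a basis of each $E_{x}$ adapted to the filtration $E(x,\cdot)$. The \emph{height} of a basis vector of $E_{x}$ is the least $h$ such that it lies in $E(x,h)$, or $\infty$ if there is no such $h$. Order the resulting basis of $M$ by increasing height and, among vectors of equal height, by decreasing $|x|$. Each of $\eta$ and $\xi$ sends a basis vector to a combination of basis vectors with no greater height and with larger $|x|$. Thus $\eta,\xi\in\nn(\f)$.

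Suppose that $\tilde\eta,\tilde\xi\in\bb(W)$ are commuting lifts. Let $\widetilde E_{x}$ be the span of the standard basis vectors of $W^{n}$ which correspond to $E_{x}$. Let $\widetilde E(x,h)$ be the span of those among them of height at most $h$. The decomposition $W^{n}=\bigoplus\widetilde E_{x}$ grades $M_{n}(W)$ by $\Z^{2}$. Let $\eta_{0}$ be the component of $\tilde\eta$ of degree $e_{1}$, and let $\xi_{0}$ be the component of $\tilde\xi$ of degree $e_{2}$. These are upper triangular lifts of $\eta$ and $\xi$, and all the other components of $\tilde\eta$ and $\tilde\xi$ are divisible by $p$. As $p^{2}=0$, the component of $[\tilde\eta,\tilde\xi]$ of degree $e_{1}+e_{2}$ is $[\eta_{0},\xi_{0}]$. Hence $\eta_{0}$ and $\xi_{0}$ commute.

For $x\in Q$ the map $\eta_{0}^{x_{1}}\xi_{0}^{x_{2}}\colon\widetilde E_{(0,0)}\to\widetilde E_{x}$ reduces to the identity of $E$, and so is an isomorphism. Use these maps to identify every $\widetilde E_{x}$ with $\widetilde E=\widetilde E_{(0,0)}$. Since $\eta_{0}$ and $\xi_{0}$ commute, their restrictions $\widetilde E_{x}\to\widetilde E_{x+e_{s}}$ become the identity. Since they are upper triangular, they preserve the span of the basis vectors of height at most $h$. So the $\widetilde E(x,h)$ are lifts of the $E(x,h)$ in $\widetilde E$ which increase with both $x$ and $h$.

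If $x$ and $x'=x+e_{s}$ both lie in $D_{i}$, then $h_{i}(x)=h_{i}(x')+1$ and so
\begin{equation*}
\widetilde E(x,h_{i}(x))\subseteq\widetilde E(x',h_{i}(x')+1)\supseteq\widetilde E(x',h_{i}(x')).
\end{equation*}
By (\ref{eq:recover}) all three modules are lifts of $S_{i}$, so they are equal. As $D_{i}$ is connected, $\widetilde S_{i}=\widetilde E(x,h_{i}(x))$ does not depend on $x\in D_{i}$. Finally, suppose that $\Gamma_{i}$ meets $\Gamma_{j}$ and $d_{i}\leq d_{j}$. Choose $x\in D_{i}\cap D_{j}$. Then $h_{i}(x)\leq h_{j}(x)$, and hence $\widetilde S_{i}\subseteq\widetilde S_{j}$.
\end{proof}

\section{Four subspaces}

We now construct a planar configuration which does not lift. Its purpose is to force a power of the cross ratio of four subspaces to preserve a line.

Let $A=\f^{p+1}$ and let $\Lambda$ be a unipotent automorphism of $A$ with a single Jordan block. Choose $a\in A$ with $(\Lambda-1)^{p}a\neq 0$. Note that $(\Lambda-1)^{p}a\notin\f a$, because $\Lambda-1$ is nilpotent, and that $\Lambda^{p^{2}}=1$.

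\begin{lemma}\label{lem:power}
Let $\widetilde A$ be a free $W$-module lifting $A$, and let $\widetilde\Lambda$ be an automorphism of $\widetilde A$ lifting $\Lambda$. Then $\widetilde\Lambda^{p^{2}}$ preserves no lift of the line $\f a$.
\end{lemma}
\begin{proof}
Put $Z=\widetilde\Lambda-1$. Then $Z^{p+1}$ is divisible by $p$, so $pZ^{p+1}=0$ and $Z^{2p+2}=0$. Consider the terms $\binom{p^{2}}{i}Z^{i}$, with $i\geq 1$, in the expansion of $(1+Z)^{p^{2}}$. If $p\nmid i$, the coefficient is divisible by $p^{2}$. If $2p\leq i<p^{2}$, both the coefficient and $Z^{i}$ are divisible by $p$. The term with $i=p^{2}$ vanishes because $p^{2}\geq 2p+2$. For the remaining term we have $\binom{p^{2}}{p}=p\binom{p^{2}-1}{p-1}\equiv p\pmod{p^{2}}$. Therefore
\begin{equation*}
\widetilde\Lambda^{p^{2}}=1+pZ^{p}.
\end{equation*}
If this preserved $W\tilde a$ for some lift $\tilde a$ of $a$, then $pZ^{p}\tilde a\in W\tilde a$. This would give $(\Lambda-1)^{p}a\in\f a$, which is false.
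\end{proof}

In $E=A\oplus A$ we consider four subspaces $\Pi_{1},\dots,\Pi_{4}$. Each $\Pi_{i}$ is both the image of an injection $\iota_{i}\colon A\to E$ and the kernel of a surjection $\varphi_{i}\colon E\to A$, as follows:
\begin{equation}\label{eq:four}
\begin{array}{c|cccc}
i & 1 & 2 & 3 & 4\\ \hline
\iota_{i}(v) & (v,0) & (v,v) & (0,v) & (v,\Lambda v)\\
\varphi_{i}(v,v') & v' & v'-v & v & v'-\Lambda v
\end{array}
\end{equation}
For $i\neq j$ with $\{i,j\}\neq\{2,4\}$, the table gives
\begin{equation}\label{eq:brackets}
\varphi_{j}\iota_{i}=\left\{\begin{array}{ll}
\pm\Lambda & \text{if }\{i,j\}=\{1,4\};\\
\pm 1 & \text{otherwise.}
\end{array}\right.
\end{equation}

The next lemma supplies the drawing. Write $p^{2}=2N+1$ and $\ell=8N+6$.

\begin{lemma}\label{lem:curve}
There are four disjoint arcs $\Gamma_{1},\dots,\Gamma_{4}$ in the plane and a simple closed curve which meets their union in exactly $\ell$ points. These points lie, in cyclic order, on arcs $\Gamma_{w_{1}},\dots,\Gamma_{w_{\ell}}$ such that, with indices taken modulo $\ell$,
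\begin{enumerate}[(i)]
\item $w_{k}\neq w_{k+1}$ and $\{w_{k},w_{k+1}\}\neq\{2,4\}$ for all $k$; and
\item $\{w_{k},w_{k+1}\}=\{1,4\}$ for exactly $p^{2}$ values of $k$, all of which are even.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on the cylinder $(\mathbb{R}/4\Z)\times\mathbb{R}$, which is homeomorphic to the punctured plane, with coordinates $(\theta,z)$. Let
\begin{equation*}
\Gamma_{i}=\{i\}\times[\tfrac{1}{2},4N+\tfrac{7}{2}].
\end{equation*}
For the curve, take the image of the boundary of the parallelogram
\begin{equation*}
\{(\theta,z)\in\mathbb{R}^{2}: -\tfrac{3}{2}\leq\theta\leq 4N+\tfrac{7}{2},\ 0\leq z-\theta\leq 2\}.
\end{equation*}
Translating $\theta$ by $4$ changes $z-\theta$ by $4$, so the parallelogram embeds in the cylinder and the curve is simple.

The vertical sides miss the arcs. The side $z=\theta$ meets them at $\theta=1,2,\dots,4N+3$. The side $z=\theta+2$, traversed in the opposite direction, meets them at $\theta=4N+1,4N,\dots,-1$. Reducing modulo $4$, we obtain the word
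\begin{equation*}
w_{1}w_{2}\cdots w_{\ell}=(1234)^{N}\,123\,(1432)^{N}\,143.
\end{equation*}
Property (i) can be read off from this. The letters $4,1$ occur consecutively in positions $k,k+1$ for $k=4,8,\dots,4N$. The letters $1,4$ do so for $k=4N+4,4N+8,\dots,8N+4$. There are no other adjacent occurrences of $1$ and $4$, which gives (ii).
\end{proof}

We call the $p^{2}$ indices in (ii) \emph{special}.

\begin{proposition}\label{prop:config}
There is a planar configuration in $E$ which does not lift, and whose sets in the plane depend only on $p$.
\end{proposition}
\begin{proof}
Cut the curve of Lemma~\ref{lem:curve} into closed arcs $\gamma_{1},\dots,\gamma_{\ell}$, so that the $k$th point of intersection lies in the interior of $\gamma_{k}$. Then $\gamma_{k}$ meets $\gamma_{k-1}$, $\gamma_{k+1}$ and $\Gamma_{w_{k}}$, and none of the other arcs.

Put $a_{1}=a$. Let $a_{k+1}=\Lambda^{-1}a_{k}$ if $k$ is special, and $a_{k+1}=a_{k}$ otherwise. Since $\Lambda^{p^{2}}=1$ we have $a_{\ell+1}=a_{1}$. Define
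\begin{equation*}
H_{k}=\left\{\begin{array}{ll}
\iota_{w_{k}}(\f a_{k}) & \text{if $k$ is odd};\\
\varphi_{w_{k}}^{-1}(\f a_{k}) & \text{if $k$ is even}.
\end{array}\right.
\end{equation*}
For odd $k$ this is a line in $\Pi_{w_{k}}$. For even $k$ it is a subspace of dimension $p+2$ containing $\Pi_{w_{k}}$. By (\ref{eq:brackets}) and Lemma~\ref{lem:curve}, we have $H_{k-1}\subseteq H_{k}\supseteq H_{k+1}$ for every even $k$. Hence the pairs $(\Pi_{i},\Gamma_{i})$ and $(H_{k},\gamma_{k})$ form a planar configuration.

Suppose that it lifts, to summands $\widetilde\Pi_{i}$ and $\widetilde H_{k}$ of $\widetilde E$. By Nakayama's lemma, $\widetilde E=\widetilde\Pi_{1}\oplus\widetilde\Pi_{3}$, and each of $\widetilde\Pi_{2}$ and $\widetilde\Pi_{4}$ is the graph of an isomorphism $\widetilde\Pi_{1}\to\widetilde\Pi_{3}$. Put $\widetilde A=\widetilde\Pi_{1}$, and identify $\widetilde\Pi_{3}$ with $\widetilde A$ by the first of these isomorphisms. The second then becomes an automorphism $\widetilde\Lambda$ of $\widetilde A$ which lifts $\Lambda$. The $\widetilde\Pi_{i}$ are now described by maps $\tilde\iota_{i}$ and $\tilde\varphi_{i}$ given by (\ref{eq:four}) with $\widetilde\Lambda$ in place of $\Lambda$, and (\ref{eq:brackets}) holds with the same change.

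For odd $k$ we have $\widetilde H_{k}\subseteq\widetilde\Pi_{w_{k}}$, so $\widetilde H_{k}=\tilde\iota_{w_{k}}(L_{k})$ for a lift $L_{k}\subseteq\widetilde A$ of $\f a_{k}$. For even $k$ we have $\widetilde H_{k}\supseteq\widetilde\Pi_{w_{k}}$, so $\widetilde H_{k}=\tilde\varphi_{w_{k}}^{-1}(L_{k})$ for a lift $L_{k}$ of $\f a_{k}$. By (\ref{eq:brackets}), the inclusion between $\widetilde H_{k}$ and $\widetilde H_{k+1}$ says that $\widetilde\Lambda L_{k+1}\subseteq L_{k}$ if $k$ is special, and that one of $L_{k}$ and $L_{k+1}$ contains the other if it is not. In each case the two modules are lifts of the same line, so they are equal. Going once around the curve gives $\widetilde\Lambda^{p^{2}}L_{1}=L_{1}$, which contradicts Lemma~\ref{lem:power}.
\end{proof}

\begin{theorem}\label{thm:pair}
For each odd prime $p$ there is an integer $n_{0}(p)$ with the following property. For every finite field $\f$ of characteristic $p$ and every $n\geq n_{0}(p)$, there are commuting matrices $\eta,\xi\in\nn(\f)$ of size $n$ which are not the reduction of any commuting pair in $\bb(W)\times\bb(W)$.
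\end{theorem}
\begin{proof}
Propositions~\ref{prop:encode} and \ref{prop:config} give such a pair of some size $n_{0}$ depending only on $p$. For $n>n_{0}$, place these matrices in the upper left corner and fill the remaining entries with zeros. The upper left blocks of two commuting upper triangular matrices commute, so a commuting lift of the enlarged pair would give one of the original pair.
\end{proof}

\section{Dependence on the field}

We now compare two fields $F$ and $F'$ with the same residue field $\f$. We take $F$ to be an unramified extension of $\Q_{p}$, and $F'$ to be either a ramified extension of $\Q_{p}$ or a field of characteristic $p$. A prime marks the objects attached to $F'$.

\begin{theorem}\label{thm:main}
For every $n$ and every ideal $\cc$,
\begin{equation*}
\I(V_{\cc},V_{\cc})\leq\I(V'_{\cc},V'_{\cc}),
\end{equation*}
and the right-hand side is the same for all choices of $F'$. Equality holds when $\cc=\emptyset$. For fixed $n$, it holds for all $\cc$ when $p$ is sufficiently large. However, if $n\geq n_{0}(p)$ then the inequality is strict for some $\cc$, and consequently
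\begin{equation*}
|B\backslash J/BK_{3}|<|B'\backslash J'/B'K'_{3}|.
\end{equation*}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:formula}, the right-hand side depends only on $n$, $\cc$ and $\f$, and
\begin{equation*}
\I(V'_{\cc},V'_{\cc})-\I(V_{\cc},V_{\cc})=\frac{1}{(q-1)^{n}q^{n^{2}}}\sum_{(b,\xi)}\kappa(b,\xi),
\end{equation*}
where the sum is over the obstructed pairs $(b,\xi)\in\mathbb{B}(\f)\times\nn(\f)$ with $\langle\xi\rangle=\cc$. This is non-negative. It vanishes for $\cc=\emptyset$, since a pair $(b,0)$ always lifts, and it vanishes for large $p$ by Proposition~\ref{prop:largep}.

For $n\geq n_{0}(p)$, take $\eta$ and $\xi$ from Theorem~\ref{thm:pair}. Then $(1+\eta,\xi)$ is obstructed, so the difference is positive for $\cc=\langle\xi\rangle$. The last assertion follows on summing over $\cc$ and applying Corollary~\ref{cor:alt}.
\end{proof}

The case $\cc=\emptyset$ shows that $|B\backslash J/BK_{2}|$ does not depend on the field, so level three is the least possible. The theorem also shows that, for $n\geq n_{0}(3)$, no function of $q$ gives $|B\backslash J/BK_{3}|$ for all local fields, or even for all those of characteristic zero.

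Let $\mathscr{H}$ be the Hecke algebra of $BK_{3}$-bi-invariant functions on $K$, with the Haar measure which gives $BK_{3}$ volume one. Its \emph{standard basis} consists of the characteristic functions $T_{D}$ of the double cosets $D$.

\begin{corollary}\label{cor:main}
Let $n\geq n_{0}(p)$.
\begin{enumerate}[(i)]
\item For $k\geq 3$, there is no bijection between $B\backslash K/BK_{k}$ and $B'\backslash K'/B'K'_{k}$ which is compatible with reduction, in the sense that it induces bijections at every lower level and the identity at level one.
\item There is no bijection between the irreducible constituents of $U$ and those of $U'$ which preserves multiplicities.
\item There is no isomorphism of algebras $\mathscr{H}\to\mathscr{H}'$ which carries the standard basis to the standard basis.
\end{enumerate}
\end{corollary}
\begin{proof}
A bijection as in (i) would match the double cosets of level three in $J$ with those in $J'$. A bijection as in (ii) would give $\I(U,U)=\I(U',U')$. Both contradict Theorem~\ref{thm:main}.

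An isomorphism as in (iii) gives a bijection of double cosets which preserves structure constants. It preserves volumes, since the volume of $D$ is the coefficient of the identity in $T_{D}T_{D^{-1}}$, and $D^{-1}$ is the only double coset for which this coefficient is non-zero. A non-empty union of double cosets is a subgroup exactly when the corresponding $T_{D}$ span a subspace closed under multiplication. So $J$ corresponds to a subgroup $J''$ of $K'$ which contains $B'K'_{3}$ and has volume $[J:BK_{3}]=[J':B'K'_{3}]$. The index of $J''$ in $K'$ is then $[K':J']$, which is prime to $p$. Hence $J''$ contains the normal pro-$p$ subgroup $K'_{1}$, and so $J''=J'$. It follows that $J$ and $J'$ contain equally many double cosets, which again contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In the cell of a permutation $w\neq 1$, the commutator $u$ in the proof of Lemma~\ref{lem:linear} lies only in the sum of two Borel subalgebras, and our substitution no longer removes the quadratic term. We therefore have no inequality for these cells. We make no claim about the total $|B\backslash K/BK_{3}|$, or about $\mathscr{H}$ as an abstract algebra.
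\end{remark}

\section{Application to unitriangular groups}

Singla \cite{sin} proved that $\GL(n,\R_{2})$ has the same character degrees, and so the same class number, for all rings $\R_{2}$ with a given residue field. Stasinski and Vera-Gajardo \cite{svg} extended this to reductive groups under a mild condition on $p$. Hadas \cite{had} proved the corresponding statement for any smooth linear group scheme and any length, provided that $p$ is large relative to these data. Failures at small primes are known for special linear groups \cite{hs,ron}. We show that for unitriangular groups, whose class numbers over a field are the subject of Higman's problem \cite{hig}, the statement fails at length two for every odd prime. Write $k(H)$ for the class number of a finite group $H$.

\begin{proposition}
Let $\mathbb{H}$ be $\mathbb{U}$ or $\mathbb{B}$. Then
\begin{equation*}
k(\mathbb{H}(W))\leq k(\mathbb{H}(\f[t]/t^{2}))
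\end{equation*}
for all $n$, and the inequality is strict for $n\geq n_{0}(p)$. In particular, for such $n$ the two groups have non-isomorphic complex group algebras.
\end{proposition}
\begin{proof}
The class number of a finite group is its number of commuting pairs divided by its order, and the two groups have the same order. Apply Lemma~\ref{lem:lifts} with $\mathfrak{x}=\mathfrak{y}=\nn$ for $\mathbb{U}=1+\nn$, and with $\mathfrak{x}=\mathfrak{y}=\bb$ for $\mathbb{B}$. The number of commuting pairs over $\f[t]/t^{2}$ exceeds the number over $W$ by a sum of positive terms, one for each commuting pair in $\mathbb{H}(\f)$ which has no commuting lift to $\mathbb{H}(W)$. For $n\geq n_{0}(p)$, the pair $(1+\eta,1+\xi)$ from Theorem~\ref{thm:pair} contributes such a term in both cases.
\end{proof}

\end{document}
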